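# A discriminant proof of Yamaguchi's theorem on solvable coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamaguchi proved that, under a normal crossings condition at the prime 2, deleting a horizontal divisor changes the étale fundamental group only by a perfect group. We give a short proof that does not use Abhyankar's lemma. We reduce to a double covering and rule it out by inspecting its discriminant $b^2-4c$.

## 1. The theorem and what is new

A *covering* is a finite étale morphism, and $\pi_1$ is the étale fundamental group. Components of a divisor are irreducible components with their reduced structure. A divisor is *horizontal* if every component dominates $\operatorname{Spec}\mathbb Z$. A divisor on $X$ has *normal crossings at* $x$ if the strict henselization $\mathcal O^{\mathrm{sh}}_{X,x}$ is regular and the divisor is defined there by $t_1\cdots t_s$, where $t_1,\dots,t_s$ are part of a regular system of parameters.

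**Theorem** (Yamaguchi [Y, main theorem]). *Let $X$ be a connected locally Noetherian scheme, let $D$ be a horizontal effective Cartier divisor on $X$, and put $U=X\setminus\operatorname{Supp}D$. Assume:*

* **(a)** *$\mathcal O_{X,x}$ is regular for every $x\in D$.*
* **(b)** *Every component of $D$ contains a point of residue characteristic $2$ at which $D$ has normal crossings.*
* **(c)** *For every connected covering $X'\to X$, every component of $D\times_XX'$ has geometrically integral generic fiber over $\mathbb Q$.*

*Then $U$ is connected, the map $\pi_1(U)\to\pi_1(X)$ is surjective, and its kernel $K$ is topologically perfect, that is, $K=\overline{[K,K]}$. In particular, the map induces an isomorphism of maximal prosolvable quotients*
$$\pi_1(U)^{\mathrm{solv}}\xrightarrow{\ \sim\ }\pi_1(X)^{\mathrm{solv}}.$$

**Previous work.** T. Saito proved that $\mathbb P^1_{\mathbb Z}\setminus\{0,1,\infty\}$ is simply connected [I, Appendix]. Bost and Charles gave a related result for arithmetic surfaces [BC, Proposition 9.3.6]. Shimizu and Yamaguchi showed that the complement of finitely many sections of $\mathbb P^1_{\mathbb Z}$ has trivial $\pi_1^{\mathrm{solv}}$ exactly when their union has normal crossings at $2$ [SY, Theorem 2.6].

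The only proof of the general theorem that I know is the one in [Y]. Like the proofs of Saito and of [SY], it rests on the absolute Abhyankar lemma [SGA1, XIII, Proposition 5.2]. This is the structure theorem for tame coverings along a normal crossings divisor. Yamaguchi uses it to show that boundary inertia has odd order. He combines this with the Galois action on tame inertia to compare abelianized fundamental groups. He then applies that comparison over every Galois covering of $X$ and deduces that $K$ has perfect image in every finite quotient.

**What is new.** There are two simplifications.

1. We start from a character of $K$ of prime order. This leaves a single cyclic covering to examine, and it is totally ramified along some boundary component. The comparison of abelianizations and the Galois action on inertia are no longer needed.
2. That covering must have degree $2$. We can therefore replace the absolute Abhyankar lemma by a short computation with a quadratic polynomial, given in full in §2.

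We also obtain connectedness from normality, in place of the results of SGA 2, Exposé XIV, cited in [Y]. The idea of playing roots of unity against the prime $2$ comes from [SY] and [Y], and purity is used as in [Y].

**What is assumed.** Beyond basic properties of étale morphisms, discrete valuation rings and $\pi_1$, we use two classical facts about a regular local ring $R$.

* **Factoriality** [M, Theorems 14.2 and 20.3]. The ring $R$ is factorial, hence normal. Its quotient by part of a regular system of parameters is again regular.
* **Zariski–Nagata purity** [SGA1, X, Théorème 3.1]. Let $0\ne f\in R$. A finite étale $R[1/f]$-algebra that is unramified at every height-one prime containing $f$ extends to a finite étale $R$-algebra.

Purity serves only to reduce to codimension one. The absence of ramification there, which is the content of the theorem, is proved directly.

## 2. Double coverings

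**Lemma.** *Let $R$ be a regular local ring of residue characteristic $2$. Let $t=t_1\cdots t_s$, where $t_1,\dots,t_s$ are part of a regular system of parameters and no $t_i$ divides $2$. Then every finite étale algebra $B$ of rank $2$ over $A=R[1/t]$ extends to a finite étale $R$-algebra.*

*Proof.* Since $A$ is factorial, the invertible $A$-module $B/A$ is free. So $B=A\oplus Ay$ for some $y$ with an equation $y^2+by+c=0$. After multiplying $y$ by a power of $t$, we have $b,c\in R$. The discriminant is a unit of $A$, so
$$\Delta=b^2-4c=u\,t_1^{n_1}\cdots t_s^{n_s},\qquad u\in R^\times,\quad n_i\ge0 .$$
Choose such a $y$ with $\sum n_i$ minimal. We show that all $n_i$ vanish, so that $R[y]$ is the required extension.

Suppose that $n_i\ge1$. The ring $R/t_i$ is a normal domain in which $2\neq0$ and $\Delta=0$. Hence the double root $-b/2$ of $Y^2+bY+c$ lies in $R/t_i$. Subtract a lift of this root from $y$. This leaves $\Delta$ unchanged and makes $b=t_ib'$ and $c=t_ic'$ with $b',c'\in R$. Therefore
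$$\Delta/t_i\equiv-4c'\pmod{t_i}.\tag{1}$$
If $n_i\ge2$, then (1) gives $t_i\mid c'$. The generator $y/t_i$ is then a root of $Y^2+b'Y+c'/t_i\in R[Y]$, whose discriminant is $\Delta/t_i^2$. This contradicts minimality.

Thus every exponent is at most $1$. If $n_i=1$, then the image of $\Delta/t_i$ in the factorial ring $R/t_i$ is a unit times a product of distinct members of a regular system of parameters. It is therefore squarefree. But by (1) it is divisible by the square of the nonunit $2$, a contradiction. ∎

The obstruction is in the spirit of Stickelberger's congruence, which says that a discriminant is a square modulo $4$. Minimizing an equation by translating and rescaling is also classical, as in Tate's algorithm. See [L, §§2–3] for its use on double covers of regular schemes.

## 3. Proof of the theorem

**Step 0. Two standard consequences of (a).** Let $Z$ be étale over $X$, and let $j\colon Z_U\hookrightarrow Z$ be the preimage of $U$. Then

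$$\mathcal O_Z\ \text{ is integrally closed in }\ j_*\mathcal O_{Z_U}.\tag{2}$$

Indeed, at a point $z$ above $D$ the inclusion is $\mathcal O_{Z,z}\subset\mathcal O_{Z,z}[1/f]$, where $f$ is a local equation of $D$, and $\mathcal O_{Z,z}$ is regular. At other points it is an equality.

By (2), idempotents on $Z_U$ extend to $Z$, so $Z_U$ is connected whenever $Z$ is. Hence $U$ is connected. Also every connected covering of $X$ stays connected over $U$, which means that $\pi_1(U)\to\pi_1(X)$ is surjective.

Next, *a covering $W\to U$ that is unramified at all generic points of $D$ extends to $X$.* For $x\in D$, purity extends it over $\operatorname{Spec}\mathcal O_{X,x}$, and hence, by finite presentation, over a neighborhood of $x$. By (2), an extension over an open set $V$ is necessarily the normalization of $V$ in $W|_{U\cap V}$. So the local extensions glue.

**Step 1. Reduction to prime degree.** Suppose that $K$ is not topologically perfect. Then there is a continuous surjection $\chi\colon K\to\mathbb Z/\ell$ for some prime $\ell$. Choose an open normal subgroup $N$ of $\pi_1(U)$ with $N\cap K\subset\ker\chi$. Since $KN/N=K/(K\cap N)$, the character $\chi$ extends to $KN$.

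The open subgroup $KN/K$ of $\pi_1(X)$ corresponds to a connected covering $X'\to X$. Let $U'$ and $D'$ be the pullbacks of $U$ and $D$, so that $\pi_1(U')=KN$. Then $\chi$ defines a cyclic covering $W\to U'$ of degree $\ell$. It does not extend to $X'$, because $\chi(K)\ne0$.

The pair $(X',D')$ satisfies (a). By Step 0, $W$ is therefore ramified at the generic point $\xi$ of some component $E'$ of $D'$. Since $D'\to D$ is finite and flat, $E'$ maps onto a component $E$ of $D$. In particular, the residue field $\kappa(\xi)$ has characteristic $0$.

**Step 2. The degree is $2$.** As $\ell$ is prime, $W$ defines a totally ramified cyclic extension $L$ of the discretely valued field $F=\operatorname{Frac}\mathcal O_{X',\xi}$. Let $\varpi$ be a uniformizer of $L$, and consider the homomorphism
$$\operatorname{Gal}(L/F)\to\kappa(\xi)^\times,\qquad\sigma\mapsto\sigma(\varpi)/\varpi \bmod\varpi .$$
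It is nontrivial, since otherwise $\operatorname{Tr}_{L/F}\varpi\equiv\ell\varpi\pmod{\varpi^2}$ would be a uniformizer of $L$ lying in $F$. So $\kappa(\xi)$ contains a primitive $\ell$-th root of unity. By (c), $\mathbb Q$ is algebraically closed in $\kappa(\xi)$. Hence $\ell=2$.

**Step 3. The degree is not $2$.** Take $x\in E$ as in (b) and a point $x'\in E'$ above it. Put $R=\mathcal O^{\mathrm{sh}}_{X',x'}=\mathcal O^{\mathrm{sh}}_{X,x}$, and let $t=t_1\cdots t_s$ be a normal crossings equation of $D$ in $R$. By flatness, each prime $(t_i)$ lies over a generic point of $D$. Since $D$ is horizontal, no $t_i$ divides $2$.

By the Lemma, the pullback of $W$ to $R[1/t]$ is unramified at every $(t_i)$. One of these primes lies over $\xi$, because $R$ is faithfully flat over $\mathcal O_{X',x'}$. Ramification indices are unchanged by étale base change, and hence by strict localization. So $W$ is unramified at $\xi$, contradicting Step 1.

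Thus $K$ is topologically perfect. Its image in any finite solvable quotient of $\pi_1(U)$ is both perfect and solvable, hence trivial. This gives the isomorphism of maximal prosolvable quotients. ∎

## 4. A by-product

This section is not needed for the theorem. The same proof works when (b) is replaced by the following weaker condition.

* **(b′)** Every component of $D$ contains a point $x$ such that $D$ has an equation $t=t_1\cdots t_s$ in $R=\mathcal O^{\mathrm{sh}}_{X,x}$, where each $R/t_i$ is a normal domain and $t/t_i\notin(4,t_i)$.

Only the last paragraph of the proof of the Lemma changes. There $\Delta/t_i$ divides $t/t_i$, so (1) gives $t/t_i\in(4,t_i)$, contradicting (b′).

**Example.** Conditions (a), (b′) and (c) can hold when $D$ has no normal crossings point of characteristic $2$ at all. Let
$$E=\operatorname{Spec}\mathbb Z[u^{\pm1},w]/(uw^2-2),\qquad X=\mathbb A^1_E,\qquad D=V\bigl(z(z-2)\bigr),$$
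where $z$ is the affine coordinate. The schemes $E$ and $X$ are regular and integral, and both components of $D$ are copies of $E$. At a point of $D$ of characteristic $2$, the elements $z$ and $z-2$ agree modulo $\mathfrak m^2$, so (b) fails. Condition (b′) holds there, because $4$ does not divide $2$ in the strict local ring of $E$.

To check (c), let $T$ be a connected covering of $E$, and let $k$ be the algebraic closure of $\mathbb Q$ in its function field. Since $T$ is normal, $k$ embeds in every residue field of $T_{\mathbb Q}$. Pull $T$ back to the integral points $(u,w)=(-i,1+i)$ and $(1,\sqrt2)$. The first shows that $k$ embeds in $\mathbb Q(i)$, which has no nontrivial unramified extension by Minkowski's bound. The second shows that $k$ embeds in an extension of $\mathbb Q(\sqrt2)$ unramified above $2$. Since $\mathbb Q(i,\sqrt2)$ is totally ramified at $2$, we get $k=\mathbb Q$, as required.

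## References

* **[BC]** J.-B. Bost and F. Charles, *Quasi-projective and formal-analytic arithmetic surfaces*, arXiv preprint, 2022.
* **[I]** Y. Ihara, *Horizontal divisors on arithmetic surfaces associated with Belyĭ uniformizations*, in: The Grothendieck Theory of Dessins d'Enfants, London Math. Soc. Lecture Note Ser. 200, 1994.
* **[L]** Q. Liu, *Desingularization of double covers of regular surfaces*, arXiv:2504.16808.
* **[M]** H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
* **[SGA1]** A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.
* **[SY]** R. Shimizu and N. Yamaguchi, *On branched coverings of the projective line over the integers*, arXiv:2608.15057.
* **[Y]** N. Yamaguchi, *Extension of solvable coverings across horizontal divisors over the integers*, arXiv:2610.02948.
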